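# A covering proof of Brasseur's characterization of Besov–Nikol'skii spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brasseur characterized $B^s_{p,\infty}(\mathbb R^N)$ by nonlinear averages of difference quotients against dilates of a radial kernel. We give a one-page, self-contained proof. For each step $h$, consider the steps whose difference norm is at least a fixed fraction of that of $h$. Then $M+1$ short translates of this set cover $\mathbb R^N$, where $M$ is the order of the differences. The set therefore carries a fixed share of the mass of the kernel. The argument also shows that the kernel need not be radial.

## 1. The theorem and what was known

Fix integers $N,M\ge1$, an exponent $1\le p\le\infty$, and $s>0$. Write $T_hf=f(\cdot+h)$ and $\Delta_h^M=(T_h-I)^M$. For $f\in L^p(\mathbb R^N)$ put
$$
F(h)=\|\Delta_h^Mf\|_p,\qquad Q(h)=\frac{F(h)}{|h|^s},\qquad [f]=\sup_{h\ne0}Q(h)\in[0,\infty].
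$$
For $0<s<M$, the space $B^s_{p,\infty}(\mathbb R^N)$ consists of the $f\in L^p$ with $[f]<\infty$, and $[f]$ is its seminorm [2, Definition 3.3].

A *kernel* is a function $\rho\in L^1(\mathbb R^N)$ with $\rho\ge0$ and $\int\rho=1$. Put $\rho_\varepsilon(z)=\varepsilon^{-N}\rho(z/\varepsilon)$. For a nondecreasing, unbounded function $\omega:[0,\infty)\to[0,\infty)$, set $\omega(\infty)=\infty$ and
$$
D_\varepsilon=\int_{\mathbb R^N}\rho_\varepsilon(z)\,\omega\!\left(\frac{\|\Delta_z^Mf\|_p}{|z|^s}\right)dz .
$$
The integrand is measurable, even for $p=\infty$. Indeed, $F$ is lower semicontinuous, being the supremum of the continuous functions $h\mapsto|\int f\,\Delta^M_{-h}\varphi|$ over $\varphi\in C_c(\mathbb R^N)$ with $\|\varphi\|_{p'}\le1$.

The main theorem of [2] is the following counterpart of the Bourgain–Brezis–Mironescu characterization of Sobolev spaces [1].

**Theorem A** (Brasseur [2, Theorem 2.3]). *Let $0<s<M$ and let $\rho$ be a radial kernel. Let $\omega$ be continuous, increasing and unbounded, with $\omega(0)=0$ and*
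$$
\omega(t_1+t_2)\le A\big(\omega(t_1)+\omega(t_2)\big)\qquad(t_1,t_2\ge0)
$$
*for some constant $A$. Then $f\in L^p$ belongs to $B^s_{p,\infty}$ if and only if $D_\varepsilon$ stays bounded as $\varepsilon\downarrow0$. Moreover, $\omega([f])\sim\sup_{\varepsilon>0}D_\varepsilon$, with constants independent of $f$.*

The only proof I know in this generality is the one in [2, §6]. It has five stages.

1. Dilates of the radial kernel are averaged to obtain a kernel bounded below on an annulus (Claim A).
2. Rescaled annuli are glued together to obtain a kernel with a radially nondecreasing minorant near the origin (Claim B).
3. The triangle inequality is integrated against this minorant. This settles $M=1$.
4. For $M\ge2$, differences of order $2M$ are bounded by differences of order $M$ (Lemma 6.2), and stage 3 is repeated.
5. A Marchaud-type induction, which needs $s<M$, returns from order $2M$ to order $M$ (Lemma 6.3).

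Other arguments cover special cases. For $\omega(t)=t^q$ and kernels bounded below near the origin, one can use the classical equivalence
$$
\sup_{|h|\le t}F(h)\sim\Big(t^{-N}\int_{|z|\le t}F(z)^q\,dz\Big)^{1/q};\tag{1}
$$
see [5, Ch. 6, §5] and [7, Property 6]. For $M=1$, $p<\infty$ and $\omega(t)=t^p$, nonradial kernels are treated in [2, Proposition 1.2]. That result concerns the full norm $\|f\|_p+[f]$ and rests on Littlewood–Paley estimates of Lamy and Mironescu [8]. The later papers [4, 6, 9] study limits of related energies with power nonlinearities.

## 2. What is new

The main contribution is a shorter proof, which also gives a stronger statement.

**Theorem 1.** *Let $s>0$, let $\rho$ be any kernel, and let $\omega$ be nondecreasing and unbounded. Put $K=2(2M)^M$. There is $R\ge1$, depending only on $\rho$ and $M$, such that the following hold for all $1\le p\le\infty$ and $f\in L^p(\mathbb R^N)$.*

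**(a)** *If $h\neq0$ and $\varepsilon\ge R|h|$, then*
$$
\omega\!\left(\frac{F(h)}{K(R\varepsilon)^s}\right)\le3(M+1)\,D_\varepsilon .
$$

**(b)** *$[f]<\infty$ if and only if $\limsup_{\varepsilon\downarrow0}D_\varepsilon<\infty$.*

**(c)** *If $\omega(2t)\le L\,\omega(t)$ for all $t\ge0$, then*
$$
\sup_{\varepsilon>0}D_\varepsilon\le\omega([f])\le C\sup_{\varepsilon>0}D_\varepsilon,\qquad C=C(\rho,M,s,L).
$$

Parts (b) and (c), with $L=2A$, contain Theorem A. They also remove the radial symmetry of $\rho$ and the continuity of $\omega$. Part (b) needs no subadditivity or doubling condition.

The proof does not modify the kernel or change the order of the differences, and it treats all $M$ and $p$ at once. Its only analytic input is the continuity of translations in $L^1$.

The ingredients are classical. Identity (3) below is the standard tool for proving (1); see [5, Ch. 6, §5]. Continuity of translations is used as in the usual proof of Steinhaus's theorem on difference sets [10]. Taking $\varepsilon$ proportional to $|h|$ is as in [2]. The simplification comes from reading (3) as a covering statement, which can be tested against any kernel and does not involve $\omega$.

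## 3. Proof of Theorem 1

**Step 1: an inequality for differences.** We claim that for all $h,z\in\mathbb R^N$,
$$
F(h)\le K\max\big\{F(z),\,F(z+h),\,F(z+\tfrac h2),\,\dots,\,F(z+\tfrac hM)\big\}.\tag{2}
$$
Write $\Delta_y^M=\sum_{k=0}^Ma_kT_{ky}$, where $a_k=(-1)^{M-k}\binom Mk$. Summing $\sum_{j,k}a_ja_kT_{kh+jkz}$ in the two possible orders gives
$$
\sum_{j=0}^Ma_j\,\Delta^M_{h+jz}=\sum_{k=0}^Ma_k\,T_{kh}\Delta^M_{kz}.\tag{3}
$$
The term $j=0$ on the left is $\pm\Delta_h^M$, and the term $k=0$ on the right vanishes. Also, the factorization $T_{jy}-I=(I+T_y+\dots+T_{(j-1)y})(T_y-I)$ gives
$$
F(jy)\le j^MF(y)\qquad(j=1,2,\dots).\tag{4}
$$
Apply (3) to $f$, take norms, and use (4):
$$
F(h)\le\sum_{j=1}^M\binom Mj\big(F(h+jz)+F(jz)\big)\le M^M\sum_{j=1}^M\binom Mj\big(F(z+\tfrac hj)+F(z)\big).
$$
This proves (2).

**Step 2: covering, and the proof of (a).** Put $\eta=\frac1{3(M+1)}$. Since $\rho\in L^1$, we can choose $R\ge1$ so large that
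$$
\int_{|z|>R}\rho\le\eta\qquad\text{and}\qquad\|T_v\rho-\rho\|_1\le\eta\quad\text{for }|v|\le1/R .
$$
Let $\varepsilon\ge R|h|>0$, and let $\mu$ be the probability measure $\rho_\varepsilon(z)\,dz$. By scaling, $\mu(\{|z|>R\varepsilon\})\le\eta$, and translating a set by a vector of length at most $|h|$ changes its $\mu$-measure by at most $\eta$.

Consider the set
$$
E=\{z\in\mathbb R^N: F(z)\ge F(h)/K\}.
$$
By (2), the $M+1$ sets $E,\ E-h,\ E-\frac h2,\ \dots,\ E-\frac hM$ cover $\mathbb R^N$. So one of them has $\mu$-measure at least $\frac1{M+1}=3\eta$. Hence $\mu(E)\ge2\eta$, and
$$
\mu\big(E\cap\{0<|z|\le R\varepsilon\}\big)\ge\eta .
$$
On this last set, $Q(z)\ge F(h)/(K(R\varepsilon)^s)$. Since $\omega$ is nonnegative and nondecreasing,
$$
D_\varepsilon=\int\omega(Q)\,d\mu\ \ge\ \eta\;\omega\!\left(\frac{F(h)}{K(R\varepsilon)^s}\right).
$$
This is (a).

**Step 3: proof of (b) and (c).** Since $\int\rho_\varepsilon=1$, we have $D_\varepsilon\le\omega([f])$. This gives "only if" in (b) and the first inequality in (c).

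For the converses, take $\varepsilon=R|h|$ in (a). With $c=1/(KR^{2s})$, we obtain
$$
\omega\big(c\,Q(h)\big)\le3(M+1)\,D_{R|h|}\qquad(h\ne0).\tag{5}
$$
Suppose that $D_\varepsilon$ is bounded for small $\varepsilon$. Since $\omega(t)\to\infty$ as $t\to\infty$, (5) shows that $Q$ is bounded on some set $\{0<|h|\le\delta\}$. For $|h|>\delta$ we have $Q(h)\le2^M\delta^{-s}\|f\|_p$. Thus $[f]<\infty$, which proves (b).

In (c), if $[f]=\infty$, then $\sup_\varepsilon D_\varepsilon=\infty$ by (b). Otherwise, choose $h\ne0$ with $2Q(h)\ge[f]$, and let $n$ be the least positive integer with $2^nc\ge2$. By (5),
$$
\omega([f])\le\omega\big(2^nc\,Q(h)\big)\le L^n\,\omega\big(c\,Q(h)\big)\le3(M+1)L^n\sup_{\varepsilon>0}D_\varepsilon .\qquad\blacksquare
$$

## 4. Two companion results

The proof of Theorem A is complete. We now show that the same estimate gives the variants that [2] obtains from its proof. In this section $\rho$ is any kernel, $\omega$ is as in Theorem A, and $C$ depends only on $\rho$, $M$, $s$ and $A$.

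The first variant is the limiting form of the seminorm equivalence, proved for radial kernels in [2, §6.2].

**Corollary 2.** *Let $f\in L^p$ and $\ell=\limsup_{h\to0}Q(h)$. Then*
$$
\limsup_{\varepsilon\downarrow0}D_\varepsilon\le\omega(\ell)\le C\limsup_{\varepsilon\downarrow0}D_\varepsilon .
$$

*Proof.* By (5) and doubling, $\omega(Q(h))\le CD_{R|h|}$. Letting $h\to0$ gives the second inequality. For the first, note that for every $\delta>0$,
$$
D_\varepsilon\le\omega\Big(\sup_{0<|z|\le\delta}Q(z)\Big)+\omega\big(2^M\delta^{-s}\|f\|_p\big)\int_{|z|>\delta/\varepsilon}\rho .
$$
Let $\varepsilon\downarrow0$, and then $\delta\downarrow0$. ∎

The second variant is the endpoint $s=M$, which is available because Section 3 never uses $s<M$.

**Corollary 3.** *Let $s=M$ and $f\in L^p$. Then*
$$
\sup_{\varepsilon>0}D_\varepsilon\le\omega([f])\le C\liminf_{\varepsilon\downarrow0}D_\varepsilon .
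$$

*Proof.* Only the second inequality needs proof. Fix $h\ne0$. For $0<\varepsilon\le R|h|$, let $j=\lceil R|h|/\varepsilon\rceil$, so that $R|h|\le j\varepsilon\le2R|h|$. Then Theorem 1(a) applies to the step $h/j$, and (4) gives
$$
\frac{F(h/j)}{K(R\varepsilon)^M}\ge\frac{F(h)}{K(Rj\varepsilon)^M}\ge2^{-M}c\,Q(h).
$$
By doubling, $\omega(Q(h))\le CD_\varepsilon$ for every $\varepsilon\le R|h|$. Take the lower limit in $\varepsilon$, and then the supremum over $h$. ∎

For $M=s=1$ and $p=\infty$, $[f]$ is the Lipschitz constant of $f$. Corollary 3 therefore contains [2, Theorem 2.5].

For $M=s=1$ and $p<\infty$, recall the standard difference-quotient criterion [3, §9.1]. It says that $[f]<\infty$ exactly when $f\in W^{1,p}$ (or $f\in BV$ if $p=1$), and that $[f]$ is then comparable to $\|\nabla f\|_p$ (or to the total variation). Applying Corollary 3 to $t\mapsto\omega(t^p)$ gives [2, Theorem 2.6]. The inner function $\Omega(t)\sim t^p$ allowed there changes the functional only by bounded factors, because $\omega$ is doubling.

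In both theorems, the kernel may thus be nonradial and the upper limit may be replaced by a lower limit.
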